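\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\str}{\mathsf{str}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\head}{\mathit{head}}
\newcommand{\Bad}{\mathit{Bad}}
\newcommand{\Paths}{\mathit{Paths}}

\newcommand{\problembox}[3]{
\begin{center}
\fbox{\begin{minipage}{0.85\textwidth}
\textsc{#1}

\smallskip\noindent\textbf{Input:} #2

\smallskip\noindent\textbf{Output:} #3
\end{minipage}}
\end{center}}

\begin{document}

\title{String Covers of Undirected Trees in Truly Subquadratic Time}
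\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string is a cover of an edge-labeled tree if every edge lies on a simple path that spells this string. All covers of a string, and even of a directed rooted tree, can be found in linear time. For undirected trees with $n$ nodes the fastest known algorithms take $\Oh(n^2)$ time. We give the first truly subquadratic algorithm: it is deterministic and finds all covers of an undirected tree in $\Oh(n^{1.996})$ time. We also show that an $\Oh(n^{\gamma})$-time algorithm for the problem would detect triangles in $N$-vertex graphs in $\Oh(N^{2\gamma})$ time.
\end{abstract}

\section{Introduction}
Let $T$ be an undirected tree whose edges are labeled with letters. An \emph{occurrence} of a string $C$ is a simple path that spells $C$ in at least one of its two directions. We call $C$ a \emph{cover} of $T$ if each edge of $T$ belongs to an occurrence of $C$; see Figure~\ref{fig:comb}.

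\begin{figure}[htpb]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[line width=5pt,blue!25] (1,-0.8) -- (1,0) -- (4,0) -- (4,-0.8);
\foreach \x in {0,...,4}{\draw (\x,0) -- node[above] {$a$} (\x+1,0);}
\foreach \x in {0,...,5}{
  \draw (\x,0) -- node[left] {$b$} (\x,-0.8);
  \fill (\x,0) circle (1.5pt);
  \fill (\x,-0.8) circle (1.5pt);
}
\end{tikzpicture}
\caption{The strings $bab$, $baab$ and $baaab$ are among the covers of this tree. One occurrence of $baaab$ is highlighted. With $2m$ nodes on the horizontal path, $ba^tb$ is a cover for each $t\in[1\dd m]$.}\label{fig:comb}
\end{figure}

For ordinary strings, covers are a classic generalization of periods; see the survey~\cite{MS22}. The shortest cover~\cite{AFI91} and all covers~\cite{MS94} of a string can be computed in linear time. Covers of trees were introduced by Radoszewski, Rytter, Straszy\'nski, Wale\'n and Zuba~\cite{RRSWZ21}. They found all covers of a directed rooted tree with $n$ nodes in $\Oh(n\log n/\log\log n)$ time, and all covers of an undirected tree in $\Oh(n^2)$ time and space. Kondraciuk~\cite{Kon23} solved the directed case in linear time and reduced the space in the undirected case to $\Oh(n)$, with the time still $\Oh(n^2)$. To our knowledge, it has remained open whether the undirected case can be solved in $\Oh(n^{2-\delta})$ time for some $\delta>0$.

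Let $\str(u,v)$ denote the label of the path from $u$ to $v$. The reverse of a cover is a cover, and an occurrence that contains the edge of a leaf must end at this leaf. Hence the output of the following problem describes all covers, up to reversal.

\problembox{Covers of an Undirected Tree}{An edge-labeled tree $T$ with $n$ nodes and a leaf $r$ of $T$}{All nodes $w$ such that $\str(r,w)$ is a cover of $T$}

Figure~\ref{fig:comb} shows where the difficulty lies. There can be $\Omega(n)$ covers none of which is a factor of another. Moreover, if the $b$-edges are kept only at a set $B$ of positions, then for every $t$ we have to decide if some $x\in B$ has both $x-t$ and $x+t$ outside $B$. This resembles the detection of four-term arithmetic progressions in a subset of $[0\dd n]$. That task was conjectured to need essentially quadratic time~\cite{DFG26}, and the conjecture was refuted only recently~\cite{ALPPW26}.

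\paragraph{\bf Our results.}
We compute all covers of an undirected tree, and in particular a shortest one, deterministically in $\Oh(n^{1.996})$ time (Theorem~\ref{thm:main}). The degrees of nodes and the size of the alphabet are arbitrary. We did not optimize the exponent. We also reduce triangle detection in a graph with $N$ vertices to computing the covers of a tree with $\Oh(N^2)$ nodes (Proposition~\ref{prop:triangle}). Thus a linear-time algorithm, as in the directed case, would detect triangles in $\Oh(N^2)$ time. We work on a word RAM with words of $\Theta(\log n)$ bits and assume that letters can be compared in constant time.

\paragraph{\bf Our approach.}
We divide the tree into a small number of clusters and list the occurrences inside clusters explicitly. The remaining occurrences pass through boundary nodes. We describe them by \emph{split matrices}, which have a row for each potential cover and a column for each possible endpoint. The main structural step shows that every split matrix, up to a sparse correction, is built from a few pieces of Hankel matrices.

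The hardest task is to check that all leaves are covered. An occurrence can leave the cluster of a leaf through two boundary nodes and can be read in two directions, so inclusion--exclusion leads to entrywise products of up to four split matrices. We handle products of two matrices algebraically, using the fact that Hankel matrices are close to matrices of low rank. Each longer product involves reading both a string and its reverse through the same node, and we show that a non-palindrome can be read in this way at only $\Oh(\sqrt n)$ offsets. Finally, once the leaves are known to be covered, the other edges are checked with a small family of representative paths.

\section{Preliminaries}
The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$. We assume that $n$ exceeds a suitable constant. By $C^R$ we denote the reverse of a string $C$, and by $\lcp(C,E)$ the length of the longest common prefix of $C$ and $E$. For a string $y$ and a set of strings $X$ we write $yX=\{yx: x\in X\}$. The distinct strings $\str(r,w)$ with $w\ne r$ are called \emph{candidates}.

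The entrywise product of matrices $A$ and $A'$ is denoted by $A\circ A'$. All integers that we compute have $\Oh(\log n)$ bits. We use the facts that the convolution of two such integer sequences of length $m$ can be computed in $\Ot(m)$ time~\cite{SS71}, and the product of two $m\times m$ matrices in $\Ot(m^{2.81})$ time~\cite{Str69}.

The tools in the rest of this section are standard.

\subsection{Queries on Path Strings}
A \emph{path string} is a string $\str(u,v)$, represented by the pair $(u,v)$.

\begin{lemma}\label{lem:paths}
After $\Ot(n)$-time preprocessing, the length, the reverse and any factor of a path string, as well as the $\lcp$ and the lexicographic order of two path strings, can be computed in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
We root $T$. A path consists of an upward part and a downward part, so the first three operations reduce to lowest common ancestor and level ancestor queries. By the doubling technique of~\cite{KMR72} we assign names to all vertical paths whose length is a power of two, read in either direction, so that two names are equal exactly when the labels are. An equality test for two path strings splits into at most three tests for vertical paths, and each of those compares two pairs of names. Binary search gives the $\lcp$, and the next letters give the order.
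\end{proof}

In particular, a set of $\Oh(n)$ path strings can be sorted in $\Ot(n)$ time and then searched in $\Ot(1)$ time.

\subsection{Prefix Forests and Basic Sets}
A \emph{chain} in a rooted forest is a path that descends from a root, or the empty set. Let $Y$ be a sorted list of $\Oh(n)$ path strings, possibly with repetitions. In the \emph{prefix forest} of $Y$, the parent of a member $y$ is the last earlier member that is a prefix of $y$. The members of $Y$ that are prefixes of a given string $E$ form a chain, called the chain of $E$. The forest and the last nodes of the chains of $\Oh(n)$ given path strings are found in $\Ot(n)$ time by scanning all the strings in sorted order with a stack. The \emph{suffix forest} is defined symmetrically.

\begin{lemma}\label{lem:basic}
Given a rooted forest with $\Oh(n)$ nodes, in $\Ot(n)$ time we can construct $\Oh(n)$ vertical paths, called \emph{basic sets}, of total size $\Ot(n)$, such that every chain is a disjoint union of $\Oh(\log^2 n)$ basic sets. These sets can be found in $\Ot(1)$ time.
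\end{lemma}
\begin{proof}
We take all dyadic intervals of all paths of the heavy path decomposition~\cite{ST83}. A chain consists of $\Oh(\log n)$ prefixes of heavy paths, and each prefix consists of $\Oh(\log n)$ dyadic intervals.
\end{proof}

\subsection{Clusters and Cuts}
A node of a connected subgraph $K$ of $T$ is a \emph{boundary node} of $K$ if it is incident to an edge outside $K$. We call $K$ a \emph{cluster} if it has at least one edge and at most two boundary nodes.

\begin{lemma}[cf.\ \cite{Fre97}]\label{lem:clusters}
For $8\le s\le n$, the edges of $T$ can be partitioned in $\Ot(n)$ time into $\Oh(n/s)$ clusters with at most $s$ nodes each.
\end{lemma}
\begin{proof}
We root $T$ and, working bottom-up, mark $\Oh(n/s)$ nodes, including the root, so that each component of unmarked nodes has size at most $s/4$. We close the marked set under lowest common ancestors. Now each component is adjacent to at most two marked nodes, so together with its incident edges it forms a cluster. So does each edge that joins two marked nodes. Only $\Oh(n/s)$ of these clusters contain two marked nodes, since such a cluster is determined by the lower one. The other clusters are merged greedily at their marked nodes.
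\end{proof}

A \emph{cut} is a triple $(u,T_1,T_2)$, where $T_1$ and $T_2$ are subtrees that partition the edges of $T$ and have only the node $u$ in common. For $w\in T_1$ and $z\in T_2$ we have $\str(w,z)=\str(w,u)\,\str(u,z)$. If $u$ is a boundary node of a cluster $K$, the \emph{cut of $K$ at $u$} is the cut in which $T_1$ consists of the branches at $u$ that start with an edge of $K$. Note that $K\subseteq T_1$.

\begin{observation}\label{obs:cut}
Suppose that a path starts with an edge of a cluster $K$ but is not contained in $K$. Then, for the cut of $K$ at some boundary node, the path starts in $T_1$ and ends in $T_2$.
\end{observation}

\section{Products of Hankel Blocks}
A \emph{Hankel block of width $s$} is a matrix with at most $s$ columns that is given in the form
\[M[i,j]=w_j\cdot h(a_i+b_j),\]
where $a_i,b_j\in[0\dd s]$, $w_j\in\{0,1\}$, and $h$ is a table of integers indexed by $[0\dd 2s]$. The number of rows is arbitrary, and the numbers $a_i$ and $b_j$ may repeat.

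\begin{observation}\label{obs:matvec}
A Hankel block of width $s$ with $m$ rows can be multiplied by a vector in $\Ot(m+s)$ time.
\end{observation}

Indeed, it suffices to add up the coordinates that have $w_j=1$ and equal $b_j$, and to compute one convolution. In this section we compute the row sums of the entrywise product of \emph{two} Hankel blocks. We fix the constants
\[\rho=0.9752,\qquad \varepsilon=0.0043.\]

The next lemma is a non-rigidity statement of the kind proved for Hadamard matrices in~\cite{AW17} and for Toeplitz matrices in~\cite{DL20}. Its proof adapts the argument of Croot, Lev and Pach~\cite{CLP17}, which Dvir and Edelman~\cite{DE19} applied to matrices $f(x+y)$ over finite fields. We use it only as a tool and claim no novelty for it. We give a full proof because we need explicit exponents and a fast construction.

\begin{lemma}[Low rank plus sparse]\label{lem:rank}
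For $N=2^k$ there is a set $\Bad\subseteq[0\dd N)^2$ of size at most $N^{2-\varepsilon}$, computable in $\Ot(N^2)$ time, with the following property. Given an integer table $h$ indexed by $[0\dd 2N)$, in $\Ot(N^{1+\rho})$ time we can compute at most $2N^\rho$ pairs of integer tables $\varphi_t,\psi_t$ such that
\[h(a+b)=\sum_t\varphi_t(a)\psi_t(b)+\mathit{err}(a,b)\qquad\text{for all }a,b\in[0\dd N),\]
where $\mathit{err}$ vanishes outside $\Bad$ and can be evaluated in $\Ot(1)$ time.
\end{lemma}
\begin{proof}
Let $\sigma(a,b)\in\{0,1,2\}^k$ be the coordinatewise sum of the binary expansions of $a$ and $b$, with no carries. For $\sigma\in\{0,1,2\}^k$ let $H(\sigma)=h(\sum_{i=0}^{k-1}\sigma_i2^i)$, so that $h(a+b)=H(\sigma(a,b))$. We assign to the digits the levels $\lev(1)=0$, $\lev(0)=1$, $\lev(2)=2$, and we put $\lev(\sigma)=\sum_i\lev(\sigma_i)$. Let
\[D=0.815k,\qquad \Bad=\{(a,b):\lev(\sigma(a,b))>D\}.\]
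The four pairs of bits give the levels $0,0,1,2$. Therefore
\[|\Bad|\le\sum_{a,b}1.1^{\lev(\sigma(a,b))-D}=\left(\frac{2+1.1+1.21}{1.1^{0.815}}\right)^k\le 3.988^k\le N^{2-\varepsilon}.\]

Consider the polynomials $p_0(z)=1$, $p_1(z)=1-z$ and $p_2(z)=\binom z2$. For a digit $z$ we have $p_e(z)=0$ if $\lev(z)<e$, and $p_e(z)=1$ if $\lev(z)=e$. Their table of values is thus unitriangular, and there are integers $c_e$ such that
\[H(\sigma)=\sum_{e\in\{0,1,2\}^k}c_e\prod_i p_{e_i}(\sigma_i).\]
Let $P(\sigma)$ be the sum of the terms with $\sum_ie_i\le D$. An omitted term is nonzero at $\sigma$ only if $\lev(\sigma_i)\ge e_i$ for all $i$, and then $\lev(\sigma)>D$. Hence $\mathit{err}(a,b):=(H-P)(\sigma(a,b))$ vanishes outside $\Bad$.

Since $p_1(z)=\binom z0-\binom z1$, we can write $P(\sigma)=\sum_e d_e\prod_i\binom{\sigma_i}{e_i}$ with integers $d_e$ that vanish for $\sum_ie_i>D$. The tables $c$, $d$ and $P$ are obtained by applying fixed $3\times3$ integer matrices along each of the $k$ coordinates (Yates's method). This takes $\Ot(3^k)=\Oh(N^{1+\rho})$ time and increases the absolute values by a factor of $N^{\Oh(1)}$ only. Afterwards $\mathit{err}$ is evaluated by a table lookup.

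For bits $x,y$ we have $\binom{x+y}{1}=x+y$ and $\binom{x+y}{2}=xy$. For $I\subseteq[0\dd k)$, let $\mathbf 1_I$ be the indicator vector of $I$, and let $a^I$ be the product of the bits of $a$ at the positions in $I$. Then
\[P(\sigma(a,b))=\sum_{I,J}d_{\mathbf 1_I+\mathbf 1_J}\,a^Ib^J,\]
and each nonzero term has $|I|\le D/2$ or $|J|\le D/2$. We group the terms into the products
\[a^I\cdot\sum_J d_{\mathbf 1_I+\mathbf 1_J}b^J\quad(|I|\le D/2),\qquad
\Big(\sum_{|I|>D/2}d_{\mathbf 1_I+\mathbf 1_J}a^I\Big)\cdot b^J\quad(|J|\le D/2).\]
The binary entropy of $0.4075$ is less than $\rho$, so there are at most $2N^\rho$ products. Each factor is tabulated in $\Ot(N)$ time by the usual sum-over-subsets recurrence.
\end{proof}

We now use the fact that the entrywise product of a low-rank matrix and a Hankel or Toeplitz matrix can be applied to a vector with one convolution per rank-one term; see, e.g.,~\cite{TWO18}. Some care is needed, as repeated indices $a_i$, $b_j$ could hit $\Bad$ too often.

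\begin{lemma}[Two Hankel blocks]\label{lem:twoblocks}
After $\Ot(s^2)$-time preprocessing that depends only on $s$, the following holds. For any two Hankel blocks $M,M'$ of width $s$ with the same $m$ rows and the same columns, all row sums of $M\circ M'$ can be computed in $\Ot(s^{1+\rho}+ms^{1-\varepsilon})$ time.
\end{lemma}
\begin{proof}
Let $N$ be the least power of two with $N\ge 2s+2$. In the preprocessing we store the lists $\Bad(a)=\{b:(a,b)\in\Bad\}$ and their sizes. Let $M[i,j]=w_jh(a_i+b_j)$. We choose two shifts $\xi,\eta\in[0\dd N/2)$.

The average of $\sum_i|\Bad(a_i+\xi)|$ over $\xi$ is at most $2m|\Bad|/N=\Oh(ms^{1-\varepsilon})$. We find the minimizing $\xi$ by a convolution and build the list $L$ of all pairs $(i,b)$ with $b\in\Bad(a_i+\xi)$. Let $c(b)$ be the number of pairs in $L$ with second component $b$. The average of $\sum_jc(b_j+\eta)$ over $\eta$ is at most $2s|L|/N\le|L|$, and another convolution finds the minimizing $\eta$. Thus only $\Oh(ms^{1-\varepsilon})$ cells $(i,j)$ satisfy $(a_i+\xi,b_j+\eta)\in\Bad$. We list them using $L$.

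We apply Lemma~\ref{lem:rank} to the table $z\mapsto h(z-\xi-\eta)$, padded with zeros. The $i$th row sum equals
\[\sum_t\varphi_t(a_i+\xi)\sum_jM'[i,j]\,w_j\psi_t(b_j+\eta)\;+\;\sum_jM'[i,j]\,w_j\,\mathit{err}(a_i+\xi,b_j+\eta).\]
For each $t$, the inner sums for all $i$ form the product of $M'$ with one vector. By Observation~\ref{obs:matvec} the first part takes $\Ot((m+s)s^\rho)$ time in total, which is within the bound because $\rho<1-\varepsilon$. The second part involves only the listed cells.
\end{proof}

\section{Split Matrices}
A \emph{split matrix of width $s\le n$} is given by a set $X$ of at most $n$ path strings, at most $n$ rows, each labeled with a path string $E$, and at most $s$ columns. Column $j$ is labeled with a path string $y_j$ of length at most $s$, called its \emph{word}. Labels may repeat, but for brevity we refer to a row by its label. The entries are
\[A[E,j]=\begin{cases}1&\text{if }E\in y_jX,\\0&\text{otherwise.}\end{cases}\]
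After sorting $X$, we can evaluate a single entry in $\Ot(1)$ time by Lemma~\ref{lem:paths}.

\subsection{Decomposition into Hankel Blocks}
In the following proof a modulus is selected deterministically as a product of smaller primes, as was done by Chan and Lewenstein~\cite{CL15}.

\begin{lemma}[Structure of a split matrix]\label{lem:structure}
Let $A$ be a split matrix of width $s$ and let $g\in[1\dd s]$. In $\Ot(ns/g+(ng)^{3/2})$ time we can compute a representation
\[A=S+F_1+\dots+F_d,\qquad d=\Oh(\log^2n),\]
where $S$ is given as a list of $\Ot(ns/g)$ nonzero entries and the rows of each $F_l$ are partitioned into $\Oh(g^2n/s)$ Hankel blocks of width $s$.
\end{lemma}
\begin{proof}
We first replace the conditions on strings by a condition on lengths. Then we reduce the resulting numbers to a short range.

\smallskip\noindent\textbf{Prefixes.}
We build the prefix forest of the words, with one node per column. We mark the nodes in the least populated class of depths modulo $\lceil s/g\rceil$; there are at most $g$ of them. Let $\head(E)$ be the part of the chain of $E$ that ends at its last marked node, or the empty set if there is no such node. There are at most $g+1$ different heads, and we store their indicator vectors.

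Row $E$ is zero outside the chain of $E$, and fewer than $s/g$ columns of this chain are outside $\head(E)$. We evaluate those entries directly and put them into $S$. It remains to represent the entries with $j\in\head(E)$. For them, $y_j$ is known to be a prefix of $E$.

\smallskip\noindent\textbf{Suffixes.}
Let $B_1,B_2,\dots$ be the basic sets of the suffix forest of $X$ (Lemma~\ref{lem:basic}). The members of $X$ that are suffixes of $E$ form a disjoint union of at most $d=\Oh(\log^2n)$ basic sets. For each set $B_q$ in this union we call $(E,q)$ a \emph{request}. We define
\[t(E,q)=4nq+|E|,\qquad Z=\bigcup_q\,\{4nq+|x|:x\in B_q\}.\]
There are $\Ot(n)$ requests, and $|Z|=\Ot(n)$. The \emph{difference} of a triple that consists of a request $(E,q)$, a number $\alpha\in[0\dd s]$ and an element $z=4nq'+|x|$ of $Z$ is
\begin{equation}\label{eq:diff}
t(E,q)-\alpha-z=4n(q-q')+(|E|-\alpha-|x|).
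\end{equation}
The last term has absolute value less than $2n$. So the difference is zero exactly when $q=q'$ and $|x|=|E|-\alpha$. As $E$ has only one suffix of each length, for $j\in\head(E)$ we get
\begin{equation}\label{eq:entry}
A[E,j]=\text{the number of requests $(E,q)$ with }t(E,q)-|y_j|\in Z.
\end{equation}

\smallskip\noindent\textbf{Choosing a modulus.}
A triple is a \emph{collision} for a modulus $Q$ if its difference is a nonzero multiple of $Q$. We give each triple the weight $1+|\{j:|y_j|=\alpha\}|$. The total weight of all triples is $\Ot(n^2s)$.

Let $\Lambda=\lceil2\sqrt{ng}\,\rceil$. The interval $[\Lambda\dd2\Lambda]$ contains $\Omega(\Lambda/\log\Lambda)$ primes. A nonzero difference is divisible by $\Oh(1)$ of them, since its absolute value is $\Oh(n^2)$. Among these primes we choose $p_1$ that minimizes the weight of the collisions for $p_1$, and then $p_2\ne p_1$ that minimizes the weight of the collisions for $Q=p_1p_2$. By averaging twice, the latter weight is
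\[\Ot(n^2s/\Lambda^2)=\Ot(ns/g).\]
Moreover, $4n\le Q=\Oh(ng)$.

To evaluate a modulus of size $\Oh(ng)$, we compute the weight of all triples whose difference it divides. This takes $\Ot(ng)$ time, by cyclic convolutions of the histograms of $t(E,q)$, $-\alpha$ (weighted) and $-z$. Triples with difference zero contribute equally for all moduli, so they do not affect the choice. Hence both primes are found in $\Ot(\Lambda ng)=\Ot((ng)^{3/2})$ time.

\smallskip\noindent\textbf{Listing the collisions.}
Fix a request $(E,q)$. By \eqref{eq:diff} and $Q\ge4n$, an element $z$ that comes from $B_q$ gives no collision. An element from another basic set gives exactly one collision if $(t(E,q)-z)\bmod Q\le s$, and none otherwise. We sort $Z$ by residues modulo $Q$ and link each element to the next one that comes from a different basic set. Then we scan the relevant cyclic interval of residues and use the links to jump over the elements from $B_q$. Every jump, apart from $\Oh(1)$ final ones, is followed by a collision. So the time is $\Ot(1)$ per request and per collision.

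\smallskip\noindent\textbf{The blocks.}
Let $f(t)$ be the number of $z\in Z$ with $z\equiv t\pmod Q$. If $(E,q)$ is the $l$th request of $E$ and $j\in\head(E)$, we put
\[F_l[E,j]=f(t(E,q)-|y_j|).\]
All other entries of $F_l$ are zero. By \eqref{eq:entry}, for $j\in\head(E)$ the sum $\sum_lF_l[E,j]$ exceeds $A[E,j]$ by the number of collisions that involve a request of $E$ and $\alpha=|y_j|$. Therefore, for each collision and each $j\in\head(E)$ with $|y_j|=\alpha$, we subtract one from $S[E,j]$. The number of columns inspected here is at most the weight of the collisions.

Finally, write $t(E,q)\bmod Q=cs+a_E$ with $0\le a_E<s$. We group the rows of $F_l$ by the pair $(\head(E),c)$, and the rows with fewer than $l$ requests form one more, zero, group. There are $\Oh(gQ/s)=\Oh(g^2n/s)$ groups. Each group is a Hankel block in which $w$ is the indicator vector of the head, $b_j=s-|y_j|$ and $h(z)=f(cs-s+z)$. All the blocks are written down in $\Ot(ng^2)$ time, and $ng^2\le(ng)^{3/2}$.
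\end{proof}

\subsection{Summing the Entries}
We use the decomposition in two ways.

\begin{lemma}[Sums over classes]\label{lem:classes}
Given a split matrix and $\Oh(n^{0.8})$ disjoint classes of its columns, we can compute the sum of every row over every class in $\Ot(n^{1.95})$ total time.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:structure} with width $n$ and $g=\lceil n^{0.05}\rceil$. This takes $\Ot(n^{1.95})$ time, which also suffices to process the entries of $S$ one by one. There are $\Ot(g^2)$ blocks with $\Ot(n)$ rows in total. We multiply each block by the indicator vector of each class. By Observation~\ref{obs:matvec}, this takes $\Ot(n^{0.8}\cdot ng^2)=\Ot(n^{1.9})$ time.
\end{proof}

From now on we fix
\[g=\lceil n^{0.0041}\rceil,\qquad s=\lceil n/g\rceil.\]

\begin{lemma}[Two split matrices]\label{lem:twosplit}
Let $A,A'$ be split matrices of width $s$ and of equal dimensions, possibly with different labels. All row sums of $A\circ A'$ can be computed in $\Ot(n^{1.9918})$ time.
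\end{lemma}
\begin{proof}
By Lemma~\ref{lem:structure}, $A=S+F$ and $A'=S'+F'$, where $F=\sum_lF_l$ and $F'=\sum_lF'_l$. The matrices $A\circ A'$ and $F\circ F'$ differ only in cells where $S$ or $S'$ is nonzero. We account for each such cell in $\Ot(1)$ time.

For each of the $\Ot(1)$ products $F_l\circ F'_{l'}$, the common refinement of the two partitions of the rows has $\Oh((g^2n/s)^2)=\Oh(g^6)$ parts. On each part both factors are Hankel blocks, and we apply Lemma~\ref{lem:twoblocks}. The total time is
\[\Ot\big(ns/g+(ng)^{3/2}+s^2+g^6s^{1+\rho}+ns^{1-\varepsilon}\big).\]
The exponents of $n$ in the five terms are at most $1.9918$, $1.51$, $1.9918$, $1.99171$ and $1.99162$, respectively.
\end{proof}

\section{Covering the Leaves}
We apply Lemma~\ref{lem:clusters} with parameter $s$ and call the resulting $\Oh(g)$ clusters \emph{large}. An occurrence is \emph{local} if it lies within a large cluster. For every ordered pair of nodes of a large cluster, we search for its path string among the candidates. This lists all local occurrences of all candidates in $\Ot(gs^2)=\Ot(n^{1.9959})$ time.

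We say that $C$ \emph{covers a leaf} if the leaf is an end of an occurrence of $C$. In this section we count the leaves covered by each candidate.

\subsection{Reading a String in Both Directions}
\begin{lemma}[Two-way prefixes]\label{lem:twoway}
Let $X$ be a prefix-closed set of at most $n$ path strings. For every path string $C\ne C^R$ there are only $\Oh(\sqrt n)$ strings $y$ such that both $C$ and $C^R$ belong to $yX$. After $\Ot(n)$-time preprocessing of $X$, they can be listed in $\Ot(\sqrt n)$ time.
\end{lemma}
\begin{proof}
The prefix forest of $X$ is its trie, and it has at most $n$ nodes. Call a node \emph{big} if its subtree has more than $\sqrt n$ nodes, and a \emph{fork} if it has at least two big children. The big nodes form a tree with fewer than $\sqrt n$ leaves, so there are fewer than $\sqrt n$ forks. We store their depths.

Let $\lambda=\lcp(C,C^R)$. The positions at which $C$ and $C^R$ differ are placed symmetrically, so $|C|-\lambda>\lambda$. Each string $y$ in question is a prefix of $C$ of length at most $\lambda$. If $\lambda\le\sqrt n$, we test all these prefixes.

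Otherwise, let $C=yx$ and $C^R=yx'$ with $x,x'\in X$. The paths of $x$ and $x'$ in the trie separate at depth $\lambda-|y|$. Each of them then continues for $|C|-\lambda>\sqrt n$ nodes, so they separate at a fork. Thus it suffices to test the prefixes of $C$ of length $\lambda-\delta$, where $\delta$ is the depth of a fork.
\end{proof}

\subsection{Counting the Covered Leaves}
\begin{lemma}\label{lem:leaves}
The candidates that cover all leaves of $T$ can be found in $\Ot(n^{1.9959})$ time.
\end{lemma}
\begin{proof}
Each leaf of $T$ belongs to exactly one large cluster and is not a boundary node. We fix a large cluster $K$ and count, for every candidate, the covered leaves of $T$ in $K$. It is enough to do this in $\Ot(n^{1.9918})$ time.

\smallskip\noindent\textbf{Inclusion--exclusion.}
The rows of our matrices correspond to the candidates and the columns to the leaves of $T$ in $K$. For a boundary node $u$ of $K$, let $(u,T_1,T_2)$ be the cut of $K$ at $u$, and let $X_u=\{\str(u,z):z\in T_2\}$. This set is prefix-closed. We call $\str(\ell,u)$ the \emph{$u$-word} of a leaf $\ell$.

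We define two split matrices $A_u$ and $\bar A_u$ of width $s$, both with the set $X_u$ and with the $u$-words as column labels. In $A_u$ the row of a candidate $C$ is labeled with $C$. In $\bar A_u$ it is labeled with $C^R$ if $C\ne C^R$. If $C=C^R$, it is labeled with the empty string and hence is zero. Let
\[J_u=A_u\circ\bar A_u,\qquad U_u=A_u+\bar A_u-J_u.\]
Then $U_u[C,\ell]$ equals 1 if an occurrence of $C$ joins $\ell$ to a node of $T_2$, and 0 otherwise. If $K$ has two boundary nodes $u,v$, we put
\[U=U_u+U_v-U_u\circ U_v,\]
and if $u$ is its only boundary node, we put $U=U_u$. By Observation~\ref{obs:cut}, $C$ covers $\ell$ if and only if $U[C,\ell]=1$ or $\ell$ is an end of a local occurrence of $C$. There are $\Oh(s^2)$ distinct pairs $(C,\ell)$ of the latter kind. We evaluate $U$ on each of them and count those with $U[C,\ell]=0$. It remains to compute the row sums of $U$.

After expansion, $U$ is a signed sum of $\Oh(1)$ terms. Single split matrices are handled by Lemma~\ref{lem:classes}. Products of two split matrices, including $J_u$ and $J_v$, are handled by Lemma~\ref{lem:twosplit}. Up to exchanging $u$ and $v$, the other terms are
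\[J_u\circ A'\ \text{ with }A'\in\{A_v,\bar A_v\},\qquad\text{and}\qquad J_u\circ J_v.\]
For them we use a division into high and low degrees, in the manner of Alon, Yuster and Zwick~\cite{AYZ97}.

\smallskip\noindent\textbf{Rare words.}
The entry $J_u[C,\ell]$ depends on $\ell$ only through its $u$-word. By Lemma~\ref{lem:twoway}, each row of $J_u$ is nonzero on $\Oh(\sqrt n)$ distinct words, and we list these words for all rows in $\Ot(n^{1.5})$ time. Call a $u$-word \emph{frequent} if it labels more than $n^{0.47}$ columns, and \emph{rare} otherwise. The matrix $J_u$ has $\Oh(n\cdot\sqrt n\cdot n^{0.47})=\Oh(n^{1.97})$ ones in columns with rare $u$-words. We enumerate them and evaluate the other factor directly. For the term $J_u\circ J_v$ we treat in the same way the remaining columns that have a rare $v$-word.

\smallskip\noindent\textbf{Frequent words.}
There are at most $n^{0.53}$ frequent $u$-words, and likewise for $v$. For the term $J_u\circ A'$ we form one class of columns per frequent $u$-word and apply Lemma~\ref{lem:classes} to $A'$. Each row of $J_u$ is constant on each class, so this gives the missing contribution.

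For the term $J_u\circ J_v$, let $W[y,y']$ be the number of leaves with a frequent $u$-word $y$ and a frequent $v$-word $y'$. Let $G_u$ and $G_v$ consist of one column of $J_u$ and $J_v$, respectively, per frequent word. The missing contribution is given by the row sums of $(G_uW)\circ G_v$. The product $G_uW$ splits into $\Oh(n^{0.47})$ products of square matrices of order $\Oh(n^{0.53})$. It takes $\Ot(n^{0.47+0.53\cdot2.81})=\Oh(n^{1.96})$ time.
\end{proof}

\section{Covering All Edges}
We apply Lemma~\ref{lem:clusters} to $T$ once more, now with parameter $\lceil n^{0.4}\rceil$, and call the resulting $\Oh(n^{0.6})$ clusters \emph{small}. Each node is \emph{assigned} to one small cluster that contains it. The \emph{spine} of a small cluster is the path between its boundary nodes, or its only boundary node. The union of the spines is the \emph{skeleton}. It is a subtree, because a path between boundary nodes of small clusters is a concatenation of spines.

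Let $\pi(w)$ be the node of the skeleton closest to $w$. A path can leave a small cluster only at an end of its spine, which gives the following.

\begin{observation}\label{obs:skeleton}
Let $\mu$ be a small cluster.
\begin{enumerate}[(a)]
\item If $w\in\mu$, then $\pi(w)$ lies on the spine of $\mu$. For every node $u$, the skeleton edges on the path from $w$ to $u$ are exactly the edges of the path from $\pi(w)$ to $\pi(u)$.
\item Let $e$ be an edge of $\mu$ outside the skeleton, and let $T_e$ be the component of $T-e$ that avoids the skeleton. Then the nodes of $T_e$ belong to no small cluster other than $\mu$, and one of them is a leaf of $T$.
\end{enumerate}
\end{observation}

A small cluster is \emph{special} for a candidate $C$ if it contains an occurrence of $C$. There are $\Oh(n^{0.6}\cdot n^{0.8})=\Oh(n^{1.4})$ pairs $(C,\mu)$ with $\mu$ special for $C$. We list them in $\Ot(n^{1.4})$ time by inspecting all paths inside small clusters.

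\begin{lemma}\label{lem:criterion}
A candidate $C$ that covers all leaves is a cover of $T$ if and only if its occurrences cover all edges of the skeleton and of the small clusters that are special for $C$.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Any other edge $e$ lies outside the skeleton, in a small cluster $\mu$ that is not special. Take a leaf of $T$ in $T_e$ and an occurrence of $C$ that ends at this leaf. The occurrence is not contained in $\mu$, so it leaves $T_e$ and thus contains $e$.
\end{proof}

\subsection{Representative Paths}
We consider the cuts of all large clusters at their boundary nodes. Along with each such cut $(u,T_1,T_2)$ we also consider $(u,T_2,T_1)$. This gives $\Oh(g)$ cuts.

Fix one of them, $(u,T_1,T_2)$. A node $w\in T_1$ is \emph{active} for $C$ if an occurrence of $C$ joins $w$ to a node of $T_2$. The path from $w$ to $u$ is then called the \emph{arm} of $w$. Each arm is a part of an occurrence. By Observation~\ref{obs:cut}, each non-local occurrence is a union of two arms.

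For every small cluster $\mu$, we order the nodes $w\in T_1$ assigned to $\mu$ by the position of $\pi(w)$ on the spine of $\mu$, breaking ties arbitrarily. We call this sequence the \emph{list} of $\mu$ for the cut. The family $\Paths(C)$ consists of:
\begin{enumerate}[(1)]
\item the local occurrences of $C$;
\item for each cut and each small cluster, the arms of the first and the last active node in its list, if there are any;
\item for each cut and each small cluster that is special for $C$, the arms of all active nodes in its list.
\end{enumerate}

\begin{lemma}\label{lem:represent}
Let $e$ be an edge of the skeleton or of a small cluster that is special for $C$. Then $e$ belongs to an occurrence of $C$ if and only if it belongs to a path in $\Paths(C)$.
\end{lemma}
\begin{proof}
Every path in $\Paths(C)$ is a part of an occurrence, and all local occurrences are included. It remains to consider an edge $e$ on the arm of an active node $w$ for a cut $(u,T_1,T_2)$. Let $w$ be assigned to $\mu$, and let $w_1$ and $w_2$ be the first and the last active node in the list of $\mu$.

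Suppose that $e$ is in the skeleton. The node $\pi(w)$ lies between $\pi(w_1)$ and $\pi(w_2)$. Hence its path to $\pi(u)$ is contained in the union of their paths to $\pi(u)$. By Observation~\ref{obs:skeleton}(a), $e$ lies on the arm of $w_1$ or of $w_2$.

Now suppose that $e$ is outside the skeleton, in a special cluster $\mu'$. If $\mu=\mu'$, then the arm of $w$ is included by (3). Otherwise, by Observation~\ref{obs:skeleton}(b), neither $w$ nor $w_1$ is in $T_e$. The arm of $w$ contains $e$, so $u\in T_e$. Thus the arm of $w_1$ contains $e$ as well.
\end{proof}

\begin{lemma}\label{lem:compute}
The families $\Paths(C)$ for all candidates $C$, with paths given by their ends, can be computed in $\Ot(n^{1.9959})$ total time.
\end{lemma}
\begin{proof}
The local occurrences have already been listed within this bound. Fix a cut $(u,T_1,T_2)$. Consider two split matrices with the set $\{\str(u,z):z\in T_2\}$ and with a column labeled $\str(w,u)$ for each $w\in T_1$. The row of a candidate $C$ is labeled with $C$ in one matrix and with $C^R$ in the other. A node $w$ is active for $C$ exactly when at least one of the two corresponding entries is 1.

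We divide each list into $\Oh(n^{0.2})$ classes of $\Oh(n^{0.2})$ consecutive nodes, which gives $\Oh(n^{0.8})$ disjoint classes. Lemma~\ref{lem:classes} tells us, in $\Ot(n^{1.95})$ time, which classes contain an active node for which candidates.

To find the arms in (2), we test the nodes of the first and the last such class in each list. Over all candidates this takes $\Ot(n\cdot n^{0.6}\cdot n^{0.2})=\Ot(n^{1.8})$ time. To find the arms in (3), we test the whole list of $\mu$ for each pair $(C,\mu)$ with $\mu$ special for $C$. This takes $\Ot(n^{1.4}\cdot n^{0.4})=\Ot(n^{1.8})$ time. All cuts together take $\Ot(gn^{1.95})=\Oh(n^{1.96})$ time.
\end{proof}

\subsection{Main Algorithm}
\begin{theorem}\label{thm:main}
All covers of an undirected edge-labeled tree with $n$ nodes can be computed deterministically in $\Oh(n^{1.996})$ time.
\end{theorem}
\begin{proof}
We discard the candidates that do not cover all leaves (Lemma~\ref{lem:leaves}) and compute the families $\Paths(C)$ (Lemma~\ref{lem:compute}). By Lemmas~\ref{lem:criterion} and~\ref{lem:represent}, a remaining candidate $C$ is a cover if and only if $\Paths(C)$ covers the skeleton and all small clusters that are special for $C$.

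To test this, we number the edges of $T$ along heavy paths, so that every path becomes a union of $\Oh(\log n)$ intervals. We also precompute prefix sums that count the skeleton edges. For each $C$ we sort and merge the intervals of $\Paths(C)$ and count the skeleton edges in their union. This takes $\Ot(1+|\Paths(C)|)$ time. Then we look up each edge of each special cluster by binary search. Over all candidates there are $\Oh(n^{1.8})$ lookups.

The total time is $\Ot(n^{1.9959})=\Oh(n^{1.996})$.
\end{proof}

\section{Reduction from Triangle Detection}
We close with evidence that undirected trees are harder than directed ones, already for three letters.

\begin{proposition}\label{prop:triangle}
Let $\gamma\ge1$. If the covers of an undirected tree with $n$ nodes over the alphabet $\{a,b,c\}$ can be computed in $\Oh(n^\gamma)$ time, then all vertices that belong to triangles of a given $N$-vertex graph can be found in $\Oh(N^{2\gamma})$ time.
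\end{proposition}
\begin{proof}
Let $G$ be a simple graph on $[1\dd N]$. We put $m=3N^2$ and $t_k=4m+3Nk$ for $k\in[1\dd N]$. For $i,k\in[1\dd N]$, the numbers $t_k-2i$ are distinct and belong to $[4m\dd5m]$. The positions $\pm(t_k-2i)$ such that $\{i,k\}$ is an edge of $G$ are called \emph{holes}.

The tree has a main path labeled with $a$'s, whose nodes are the positions $-20m,\dots,20m$. We attach a pendant $c$-edge at each position that is not a hole, and a pendant $b$-edge at each position $x$ with $|x|>m$. We also attach side paths labeled with $a$'s, at most one per position. For each edge $\{i,j\}$ of $G$ with $i<j$, the side path at position $i-j$ gets a pendant $b$-edge, called a \emph{test edge}, at distance $i+j$ from the main path. Each side path stops at its farthest test edge. The tree has $\Oh(N^2)$ nodes.

We claim that $C_k=ba^{t}c$, where $t=t_k$, is a cover if and only if $k$ belongs to no triangle. First we check that the main path and its pendant edges are always covered. Note that $4m<t\le5m$.
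\begin{itemize}
\item Consider a pendant edge at position $x$. If one of $x\pm t$ is outside the main path, then the other is on it and has absolute value greater than $10m$. So it has pendant edges of both kinds. Now let both be on the main path. At most one of them is in $[-m\dd m]$, so a $c$-edge at $x$ is covered. If both are holes, then they have opposite signs and $|x|\le m/2$. Hence a $b$-edge at $x$ is covered too.
\item A subpath of length $t$ with both ends outside $[-m\dd m]$ has $b$-edges at both ends. Two holes are at distance at most $m$ or at least $8m$, so one of its ends also has a $c$-edge. Such subpaths cover the main path.
\end{itemize}
An occurrence of $C_k$ that starts with the test edge of $\{i,j\}$ has to end with a $c$-edge at position $t_k-2j$ or $-(t_k-2i)$. Therefore this test edge is uncovered exactly when both positions are holes, that is, when $i,j,k$ form a triangle. If all test edges are covered, then so are the side paths. This proves the claim.

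We let $r$ be the leaf of the $b$-edge at position $-20m$. Then $C_k=\str(r,w_k)$, where $w_k$ is the leaf of the $c$-edge at position $-20m+t_k$, so the answers can be read from the output.
\end{proof}

\section{Final Remarks}
Covers of undirected trees can be computed in truly subquadratic time. The saving in the exponent is small, and the bottleneck is the product of two split matrices in Lemma~\ref{lem:twosplit}. On the other hand, by Proposition~\ref{prop:triangle}, any exponent below $3/2$ would yield a truly subcubic algorithm for triangle detection. This leaves the following question.

\medskip\noindent{\bf Open problem.}

\noindent
Can all covers of an undirected tree with $n$ nodes be computed in $\Ot(n^{3/2})$ time?

\end{document}
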